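\documentclass[12pt]{amsart}
\usepackage{amssymb}
\advance\textheight1cm

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\gac}{GA^c}
\newcommand{\gic}{GI^c}
\newcommand{\X}{\overline X}
\newcommand{\g}{\mathbf g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\U}{U}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title[Products of two commutators]
{Automorphisms of formal power series rings\\ as products of two commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be an arbitrary commutative ring and $n\ge3$. Every continuous
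$R$-automorphism of $R[[X_1,\ldots,X_n]]$ tangent to the identity is a
product of two commutators, and in general two cannot be replaced by one.
The upper bound also holds for $n=1,2$ under mild conditions on $R$. The
higher homological analogue, conjectured by Gubeladze and Mushkudiani, is
shown to fail in degree $2p-1$ for every ring that maps onto $\FF_p$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Motivation}
Let $\gac_n(R)$ be the group of augmented continuous $R$-automorphisms of
$R[[X_1,\ldots,X_n]]$, and let $\gic_n(R)$ be the kernel of the linear part
homomorphism $\gac_n(R)\to GL_n(R)$. The union $\gac(R)=\bigcup_n\gac_n(R)$
takes the place of $GL(R)$ in a nonlinear version of algebraic $K$-theory.
To compare the two theories at the level of $K_1$ one has to write the
elements of $\gic_n(R)$ as products of commutators.

Gubeladze and Mushkudiani \cite{GM} did this for two classes of rings. If
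$R$ has units $b,c$ with $(b^m-1)R+(c^m-1)R=R$ for all $m\ge1$, then one
commutator is enough \cite[Theorem 1.2]{GM}. This hypothesis excludes every
ring with a finite residue field. Their main result \cite[Theorem 1.3]{GM}
concerns $\FF_p$-algebras with $p\ge5$. It gives $2$ commutators for $n=1$,
$n(n+3)$ commutators for $n\ge2$, and $4n$ commutators over a field.
Characteristics $2$ and $3$ are left open there, and rings such as $\ZZ$
belong to neither class. The same paper conjectures that
\begin{equation}\label{conj}
H_i(E(R),\ZZ)=H_i([\gac(R),\gac(R)],\ZZ),\quad i\ge2,
\end{equation}
where $E(R)$ is the stable elementary group.

For $n=1$ commutators have been much studied, especially in the Nottingham
groups $\gic_1(\FF_q)$; see \cite{Br,Ca,LMP}. The $K$-theory of other
nonlinear algebraic theories is treated in \cite{BS,Sz}. We know of no later
improvement of the multivariate bounds of \cite{GM}, and of no work deciding
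(\ref{conj}).

Here we show that for $n\ge3$ no hypothesis on $R$ is needed and two
commutators are enough (Theorem \ref{two}), that this bound is optimal
(Theorem \ref{sharp}), and that (\ref{conj}) is false (Theorem \ref{higher}).

As in \cite{GM}, the commutator equation is solved one degree at a time.
This is also the classical way to bound commutator length in a pro-$p$ group
by the number of generators \cite[Chapter 1]{DDMS}. The new point is that all
variables can be treated at once by deforming the identity
$[\tau,\rho][\rho,\tau]=1$, for two suitable automorphisms $\tau,\rho$
defined over $\ZZ$. The first commutator absorbs the quadratic terms of the
given automorphism. The entries of the second keep their quadratic terms,
and this makes all later equations solvable.

The counterexample to (\ref{conj}) comes from the action of $GL_n(\ZZ)$ on a
formal torus. The closest earlier idea is due to Schwede \cite{S}, who showed
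that formal group laws are detected by the stable homotopy theory of
commutative algebras. To detect our class in group homology we use a theorem
of B\"okstedt \cite{Bo,R}, together with the functor cohomology technique of
\cite{FLS,FP}.

\subsection{Main results}
All rings are commutative with $1$. Following \cite{GM}, we write
$[G,G]^{(r)}$ for the set of products of $r$ commutators in a group $G$, and
$\U(R)$ for the group of units of $R$.

\begin{theorem}\label{two}
The inclusion $\gic_n(R)\subset[\gac_n(R),\gac_n(R)]^{(2)}$ holds in each of
the following cases:
\begin{itemize}
\item[(a)] $n=1$ and $2t(t^2-1)\in\U(R)$ for some $t\in R$;
\item[(b)] $n=2$ and $t(t-1)\in\U(R)$ for some $t\in R$;
\item[(c)] $n\ge3$ and $R$ is arbitrary.
\end{itemize}
\end{theorem}

If $6\in\U(R)$ one can take $t=2$. Thus all three bounds in
\cite[Theorem 1.3]{GM} can be taken equal to $2$. Case (b) includes all
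algebras over all fields other than $\FF_2$. By (c), the groups $\gac_n(R)$
and $GL_n(R)$ have the same abelianization for $n\ge3$. In particular
$\gac(R)^{\rm ab}=K_1(R)$ for every $R$.

\begin{theorem}\label{sharp}
{\rm(a)} For every $n\ge3$ and every prime $p$ there is a finite local
$\FF_p$-algebra $R$ such that
$\gic_n(R)\not\subset[\gac_n(R),\gac_n(R)]^{(1)}$.

{\rm(b)} If $n\le2$ and $R$ maps onto $\FF_2$, or if $n=1$ and $R$ maps onto
$\FF_3$, then $\gic_n(R)\not\subset[\gac_n(R),\gac_n(R)]$.
\end{theorem}

So in Theorem \ref{two}(c) neither the number of commutators nor the number
of variables can be lowered.

\begin{theorem}\label{higher}
Let $p$ be a prime and let $R$ map onto $\FF_p$. Then the natural map
$$
H_{2p-1}(E(R),\ZZ)\to H_{2p-1}([\gac(R),\gac(R)],\ZZ)
$$
is not surjective. For $R=\ZZ$ and $R=\FF_p$ the two groups are not even
abstractly isomorphic.
\end{theorem}

We do not decide the case $i=2$ of (\ref{conj}), nor whether one commutator
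is enough when $R$ is a finite field.

\medskip

\noindent\emph{Convention}. Automorphisms are composed as operators on
$R[[\X]]$, where $\X=(X_1,\ldots,X_n)$. We put $\m=(\X)R[[\X]]$ and
$\partial_i=\partial/\partial X_i$. The group commutator is
$[g,h]=ghg^{-1}h^{-1}$, and the Lie bracket of derivations is $\{D,E\}$. If a
group $\Gamma$ acts on an abelian group $N$, then
$I_\Gamma N=\sum_{g\in\Gamma}(g-1)N$; it suffices to let $g$ run through a
set of generators. Group homology is that of discrete groups.

\section{Perturbed commutators}\label{perturb}

Fix $R$ and $n$, and put $G=\gac_n(R)$. For $d\ge1$ let $G_d$ be the normal
subgroup of automorphisms that are the identity modulo $\m^{d+1}$. Then
$G_1=\gic_n(R)$ and $G=\varprojlim G/G_d$.

For $d\ge0$ let $L_d$ be the $R$-module of derivations $\sum f_i\partial_i$
with all $f_i$ homogeneous of degree $d+1$, and let
$L_{\ge d}=\prod_{j\ge d}L_j$. The group $G$ acts $R$-linearly on $L_{\ge d}$
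by $g\cdot D=gDg^{-1}$. The induced action on $L_d=L_{\ge d}/L_{\ge d+1}$
depends only on linear parts, and the substitution $\X\mapsto t\X$ acts there
as $t^d$. For $\alpha\in G_1$ put
$D_\alpha=\sum_i(\alpha(X_i)-X_i)\partial_i$.

\begin{lemma}\label{layers}
{\rm(a)} If $1\le e\le d<2e$, then $\alpha\mapsto D_\alpha$ induces a
$G$-equivariant group isomorphism $G_e/G_{d+1}\to L_{\ge e}/L_{\ge d+1}$. In
particular, $G_d/G_{d+1}=L_d$.

{\rm(b)} If $g\in G_s$ has class $E\in L_s$, and $D\in L_j$, then
$g\cdot D-D\equiv\{E,D\}$ modulo $L_{\ge s+j+1}$.
\end{lemma}

\begin{proof}
For $\alpha\in G_e$ and $f\in\m^r$, Taylor's formula gives
\begin{equation}\label{taylor}
\alpha(f)\equiv f+D_\alpha f\pmod{\m^{r+2e}}.
\end{equation}
Hence, for $\alpha,\beta\in G_e$ and $g\in G$, we have modulo $\m^{2e+1}$
$$
\alpha\beta(X_i)\equiv X_i+D_\alpha X_i+D_\beta X_i,\qquad
g\alpha g^{-1}(X_i)\equiv X_i+gD_\alpha g^{-1}X_i.
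$$
Since $2e+1\ge d+2$, the map in (a) is an equivariant homomorphism. It is
bijective because every substitution with identity linear part is an
automorphism.

For (b), write the operator $gDg^{-1}-D$ as $((g-1)D-D(g-1))g^{-1}$. By
(\ref{taylor}), the operator $g-1-E$ raises $\m$-adic orders by at least
$s+1$, and $g^{-1}-1$ raises them by at least $1$. The claim follows.
\end{proof}

For a pair $\g=(g_1,g_2)$ of elements of a group put $w(\g)=[g_1,g_2]$, and
for a quadruple put $w(\g)=[g_1,g_2][g_3,g_4]$. In both cases $\Gamma(\g)$
denotes the subgroup generated by the entries. The next lemma is a form of
the well-known formula for the differential of the surface relator; cf.\
\cite{Go}.

\begin{lemma}\label{fox}
Let $N$ be an abelian normal subgroup of a group $H$, and let $\g$ be a pair
or a quadruple in $H$. Then
$$
\{w(\g')w(\g)^{-1}\ :\ \g'\equiv\g\bmod N\}=I_{\Gamma(\g)}N.
$$
\end{lemma}

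\begin{proof}
Let $\g=(g,h)$ and $u,v\in N$. With $N$ written additively on the right,
$$
[ug,vh][g,h]^{-1}=(1-ghg^{-1})\cdot u+(1-[g,h]g^{-1})\cdot(g\cdot v).
$$
The elements $ghg^{-1}$ and $[g,h]g^{-1}$ are the conjugates of $h$ and
$g^{-1}$ by $gh$. So they generate $\Gamma(\g)$, which proves the lemma for
pairs.

For a quadruple put $\Gamma_1=\Gamma(g_1,g_2)$ and
$\Gamma_2=\Gamma(g_3,g_4)$. By the case of pairs, the set in question is
$I_{\Gamma_1}N+[g_1,g_2]\cdot I_{\Gamma_2}N$. As $[g_1,g_2]$ acts trivially on
$N/I_{\Gamma_1}N$, this equals
$I_{\Gamma_1}N+I_{\Gamma_2}N=I_{\Gamma(\g)}N$.
\end{proof}

Taking $H=G/G_{d+1}$ and $N=G_e/G_{d+1}$ we obtain the inductive step for
Theorem \ref{two}.

\begin{corollary}\label{step}
Let $1\le e\le d<2e$ and $\alpha\in G$. Assume that
$w(\g)\equiv\alpha\bmod G_d$ and
$$
L_d\subset I_{\Gamma(\g)}(L_{\ge e}/L_{\ge d+1}).
$$
Then there is $\g'\equiv\g\bmod G_e$ with $w(\g')\equiv\alpha\bmod G_{d+1}$.
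\end{corollary}

\section{Two commutators: the univariate case}\label{uni}

\begin{proof}[Proof of Theorem \ref{two}(a)]
The module $L_j$ is generated by $E_j=X^{j+1}\partial$, and
$\{E_i,E_j\}=(j-i)E_{i+j}$. Let $\alpha\in G_1$, and define
$$
\theta(X)=tX,\quad\iota(X)=-X,\quad\varphi(X)=X+X^2,\quad\psi(X)=X+X^3.
$$
The operator $\iota-1$ is bijective on $L_1$ and $L_3$, and $\theta-1$ is
bijective on $L_2$. Start from the commuting pair $(\theta,\iota)$ and apply
Corollary \ref{step} to $\alpha[\varphi,\psi]^{-1}$ with $e=d=1,2,3$ in turn.
We get a quadruple $\g=(g_1,g_2,\varphi,\psi)$ with
$w(\g)\equiv\alpha\bmod G_4$.

Let $\g'$ be any quadruple congruent to $\g$ modulo $G_3$. By Lemma
\ref{layers}(b), modulo $L_{\ge d+1}$,
$$
(g_3'-1)\cdot E_{d-1}\equiv(d-2)E_d,\qquad
(g_4'-1)\cdot E_{d-2}\equiv(d-4)E_d.
$$
Since $2\in\U(R)$, the inclusion required in Corollary \ref{step} holds for
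$\g'$ when $(e,d)=(3,4)$, and also when $e=d-2$ and $d\ge5$. In all these
cases $e\ge3$ and $d<2e$. So the corollary can be applied for
$d=4,5,\ldots$ successively. As $e\to\infty$, the quadruples converge, and
$w$ takes the value $\alpha$ at the limit.
\end{proof}

\section{Two commutators: the multivariate case}\label{multi}

Throughout this section $n\ge2$.

\begin{lemma}\label{brackets}
For $d\ge2$ the brackets $\{E,D\}$ with $E\in L_1$, $D\in L_{d-1}$ span
$L_d$.
\end{lemma}

\begin{proof}
Let $B$ be their span. Let $f$ be a monomial of degree $d+1$, let $a$ be its
degree in $X_i$, and let $j\ne i$. Whenever the quotient on the left is a
monomial, we have
\begin{align}
\{X_iX_j\partial_i,(f/X_j)\partial_i\}&=(a-1)f\partial_i,\label{b1}\\
\{X_i^2\partial_i,(f/X_i)\partial_i\}&=(a-3)f\partial_i,\label{b2}\\
\{X_iX_j\partial_i,(f/X_i)\partial_j\}&=(a-1)(fX_j/X_i)\partial_j-f\partial_i.
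\label{b3}
\end{align}
Call $f\partial_i$ \emph{mixed} if $f$ is not a power of $X_i$. If
$f\partial_i$ is mixed then $2f\partial_i\in B$: use (\ref{b1}) when $a=0$,
and subtract (\ref{b2}) from (\ref{b1}) when $a\ge1$. By (\ref{b1}) again, a
mixed $f\partial_i$ with $a$ even lies in $B$.

Note that $(fX_j/X_i)\partial_j$ is mixed when $a\ge2$. So for $a$ odd the
first term on the right of (\ref{b3}) is either zero or an even multiple of a
mixed element, and therefore $f\partial_i\in B$. Thus $B$ contains all mixed
elements. Now (\ref{b3}) gives $X_i^{d+1}\partial_i\in B$ as well.
\end{proof}

This reduces the problem to one about $G/G_2$.

\begin{lemma}\label{criterion}
Let $\alpha\in G_1$. Assume there is a quadruple $\g$ with
$w(\g)\equiv\alpha\bmod G_2$ such that
\begin{itemize}
\item[(i)] the classes of the elements of $\Gamma(\g)\cap G_1$ span the
$R$-module $L_1$;
\item[(ii)] $I_{\Gamma(\g)}L_2=L_2$.
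\end{itemize}
Then $\alpha\in[G,G]^{(2)}$.
\end{lemma}

\begin{proof}
Both conditions depend only on $\g$ modulo $G_2$. Condition (ii) is the
inclusion required in Corollary \ref{step} for $e=d=2$. By Lemmas
\ref{layers}(b) and \ref{brackets}, condition (i) implies that inclusion for
$e=d-1$ and every $d\ge3$. In all these cases $e\ge2$ and $d<2e$. Hence the
corollary can be applied for $d=2,3,\ldots$ successively without destroying
(i) and (ii). The quadruples converge to a solution of $w=\alpha$.
\end{proof}

For $i\ne j$ let $\tau_{ij}$ be the automorphism $X_i\mapsto X_i+X_j$ that
fixes the other variables. It sends $\partial_j$ to $\partial_j-\partial_i$
and fixes the other $\partial_l$. Let $\delta_{ij}$ be the operator
$\tau_{ij}-1$ on the modules $L_d$. Put $\tau=\tau_{12}$, and define
$$
\sigma(X_i)=X_{i+1}\ \ (\text{indices mod }n),\qquad
\varepsilon(X_i)=
\begin{cases}
X_1+X_1X_2&\text{for }i=1,\\
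X_i&\text{for }i\ne1.
\end{cases}
$$
The group $\langle\tau,\sigma\rangle$ contains
$\tau_{12},\tau_{23},\ldots,\tau_{n1}$. Taking commutators, it contains all
the $\tau_{ij}$, and hence the image of $SL_n(\ZZ)$.

\begin{lemma}\label{linear}
If $n\ge3$ and $d\in\{1,2\}$, then $L_d=\sum_{i\ne j}\delta_{ij}L_d$.
\end{lemma}

\begin{proof}
Let $f$ be a monomial of degree $d+1\le3$. Suppose that $X_j\mid f$ for some
$j\ne i$, and that $X_l\nmid f$ for some $l$ (possibly $l=i$). Then
$f\partial_i=\delta_{lj}((fX_l/X_j)\partial_i)$.

This covers every $f\partial_i$ except $X_i^{d+1}\partial_i$ and, when $n=3$,
$X_1X_2X_3\partial_i$. For distinct $i,j,l$ we have
\begin{align}
\delta_{ji}(X_i^dX_j\partial_i)&=X_i^{d+1}\partial_i-X_i^d(X_i+X_j)\partial_j,
\label{pure}\\
\delta_{ij}(X_iX_jX_l\partial_j)&=-X_iX_jX_l\partial_i
+X_j^2X_l(\partial_j-\partial_i).\notag
\end{align}
In each line all terms on the right but the first are already covered.
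\end{proof}

\begin{lemma}\label{generate}
Let $n\ge3$ and $\rho=\varepsilon\sigma$. The classes of the elements of
$\langle\tau,\rho\rangle\cap G_1$ span $L_1$.
\end{lemma}

\begin{proof}
Let $M$ be their span. It is stable under $\tau$ and $\rho$, whose linear
parts are $\tau$ and $\sigma$. So $M$ is stable under $SL_n(\ZZ)$.

\medskip

\noindent\emph{Step 1.} The element
$\rho^n=\prod_{i=0}^{n-1}\sigma^i\varepsilon\sigma^{-i}$ lies in $G_1$, and
its class is
$$
Z=X_1X_2\partial_1+X_2X_3\partial_2+\cdots+X_nX_1\partial_n.
$$
We compute
$$
\delta_{1n}Z=X_n^2\partial_n+X_n(X_2-X_1-X_n)\partial_1,\qquad
\delta_{12}\delta_{1n}Z=-X_2X_n\partial_1.
$$
Applying signed permutations of determinant $1$, we get
$X_jX_l\partial_i\in M$ for all distinct $i,j,l$.

\medskip

\noindent\emph{Step 2.} For distinct $i,j,l$,
\begin{align*}
\delta_{lj}(X_jX_l\partial_i)&=X_j^2\partial_i,\\
\delta_{li}(X_jX_l\partial_i)&=X_j(X_i\partial_i-X_l\partial_l)
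-X_iX_j\partial_l,\\
\delta_{ji}\big(X_j(X_i\partial_i-X_l\partial_l)\big)&=
X_i(X_i\partial_i-X_j\partial_j-X_l\partial_l)-X_i^2\partial_j.
\end{align*}
Hence $M$ contains the span $M_0$ of all the elements
$$
X_jX_l\partial_i,\quad X_j^2\partial_i,\quad
X_j(X_i\partial_i-X_l\partial_l),\quad
X_i(X_i\partial_i-X_j\partial_j-X_l\partial_l).
$$

\medskip

\noindent\emph{Step 3.} The divergence
$\dv(\sum f_i\partial_i)=\sum\partial_if_i$ is an $SL_n(\ZZ)$-equivariant map
from $L_1$ to the module of linear forms, and it vanishes on $M_0$. The
module $L_1/M_0$ is generated by the $n$ elements $X_iX_{i+1}\partial_i$,
whose divergences $X_{i+1}$ form a basis. So $M_0$ is the kernel of $\dv$.
Finally, $\dv(\delta_{ij}Z)=(\tau_{ij}-1)(X_1+\cdots+X_n)=X_j$. Thus $\dv$
maps $M$ onto the linear forms, and $M=L_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(c)]
Let $\alpha\in G_1$. By Lemma \ref{linear},
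$I_{\langle\tau,\rho\rangle}L_d=L_d$ for $d=1,2$. Apply Corollary \ref{step}
with $e=d=1$ to the pair $(\tau,\rho)$ and the element $\alpha[\tau,\rho]$.
It yields $\tau',\rho'\in G$ with
$[\tau',\rho']\equiv\alpha[\tau,\rho]\bmod G_2$. For
$\g=(\tau',\rho',\rho,\tau)$ we then have $w(\g)\equiv\alpha\bmod G_2$.
Since $\Gamma(\g)\supset\langle\tau,\rho\rangle$, conditions (i) and (ii) of
Lemma \ref{criterion} hold by Lemmas \ref{generate} and \ref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(b)]
Let $n=2$, $\alpha\in G_1$, and $\theta(\X)=t\X$. Then $[\theta,\sigma]=1$,
$[\tau,\varepsilon]\in G_1$, and $\theta-1$ is bijective on $L_1$. Corollary
\ref{step} with $e=d=1$ yields $\theta',\sigma'$ with linear parts
$\theta,\sigma$ such that $\g=(\theta',\sigma',\tau,\varepsilon)$ satisfies
$w(\g)\equiv\alpha\bmod G_2$. The linear parts of the elements of
$\Gamma(\g)$ include $\theta$ and the image of $GL_2(\ZZ)$. We check the
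conditions of Lemma \ref{criterion}. Note that (\ref{pure}) is also valid for
$n=2$.

The span in (i) is stable under $GL_2(\ZZ)$. It contains the class
$X_1X_2\partial_1$ of $\varepsilon$, the element
$\delta_{12}(X_1X_2\partial_1)=X_2^2\partial_1$, and their images under
$\sigma$. By (\ref{pure}) it also contains the $X_i^2\partial_i$. So (i)
holds.

The module $C=L_2/I_{\Gamma(\g)}L_2$ is annihilated by $t^2-1$, hence by
$t+1$. So $2=(t+1)-(t-1)$ acts invertibly on $C$. The reflection
$X_1\mapsto-X_1$ changes the signs of $X_2^3\partial_1$ and
$X_1^2X_2\partial_1$, so these vanish in $C$. So does $X_1X_2^2\partial_1$,
because $\delta_{12}(X_1^2X_2\partial_1)=(2X_1X_2^2+X_2^3)\partial_1$. The
images of these three elements under $\sigma$ vanish too, and then so do the
$X_i^3\partial_i$, by (\ref{pure}). Thus $C=0$, which is (ii).
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{lower}

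\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Put $k=\FF_p$ and $c=|GL_n(k)|$. In this proof the modules $L_d$ are taken
over $k$. Since $n\ge3$, there is an integer $q\ge2$ with
\begin{equation}\label{growth}
\left(\frac q{cn}\right)^n>n^2c^2q^2.
\end{equation}
Let $D_1,\ldots,D_m$ be a basis of $L_1\oplus\cdots\oplus L_{q-1}$, and put
$$
R=k[t_1,\ldots,t_m]/(t_1,\ldots,t_m)^2.
$$
The kernel $N$ of the split surjection $\gac_n(R)\to\gac_n(k)$ consists of the
operators $1+\sum t_jE_j$ with $E_j\in L_{\ge0}$. It is abelian, and as a
$\gac_n(k)$-module it is $(L_{\ge0})^m$. We claim that
$\alpha=1+\sum t_jD_j\in\gic_n(R)$ is not a commutator.

Assume that $\alpha=[u\beta,v\gamma]$ with $u,v\in N$ and
$\beta,\gamma\in\gac_n(k)$. Then $\Gamma=\langle\beta,\gamma\rangle$ is
abelian, and $\alpha\in I_\Gamma N$ by Lemma \ref{fox}. In other words, every
$D_j$ lies in $I_\Gamma L_{\ge0}$. Let $\bar k$ be an algebraic closure of
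$k$, and put $Q=(L_{\ge0}/L_{\ge q})\otimes_k\bar k$. Then
$$
\dim Q/I_\Gamma Q\le\dim L_0=n^2.
$$
Let $Q'\subset Q$ be the largest invariant subspace on which $\beta-1$ and
$\gamma-1$ are nilpotent. Since $\Gamma$ is abelian, $Q'$ is a direct summand
of $Q$, and $\dim Q'$ is the number of trivial composition factors of $Q$.
We estimate this number in two ways.

By Nakayama's lemma, $Q'$ is generated by at most $n^2$ elements over
$\bar k[\beta,\gamma]$. Since $\beta^c$ and $\gamma^c$ have identity linear
parts, $(\beta^c-1)^q=(\gamma^c-1)^q=0$ on $Q$. So the image of
$\bar k[\beta,\gamma]$ in $\operatorname{End}(Q)$ is spanned by the
$\beta^i\gamma^j$ with $0\le i,j<cq$. Hence $\dim Q'\le n^2c^2q^2$.

On the other hand, the linear parts of $\beta$ and $\gamma$ can be
simultaneously triangularized over $\bar k$. Let $\chi_1,\ldots,\chi_n$ be the
diagonal characters; they satisfy $\chi_i^c=1$. The composition factors of $Q$
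are the characters $\chi_1^{a_1}\cdots\chi_n^{a_n}\chi_i^{-1}$, one for each
$i$ and each $a\in\ZZ_{\ge0}^n$ with $1\le\sum a_j\le q$. Such a character is
trivial if $i=1$ and $a=(1+cb_1,cb_2,\ldots,cb_n)$ with integers
$0\le b_j<q/(cn)$. Hence $\dim Q'\ge(q/(cn))^n$. The two estimates contradict
(\ref{growth}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
A surjection $R\to k$ induces a surjection $\gic_n(R)\to\gic_n(k)$. So it is
enough to find, for the field $k$ in question, a homomorphism from
$\gac_n(k)$ to the additive group $k$ that is nonzero on $\gic_n(k)$.

Let $n=1$ and $f=aX+bX^2+cX^3+\cdots$. For $k=\FF_2$ take $f\mapsto b$. For
$k=\FF_3$ take the Schwarzian $S(f)=c/a-b^2/a^2$. It satisfies
$S(f\circ g)=g'(0)^2S(f)+S(g)$, where $g'(0)^2=1$, and $S(X+X^3)=1$.

Let $n=2$ and $k=\FF_2$. Since $G/G_2=L_1\rtimes GL_2(\FF_2)$, we only need a
nonzero invariant functional on $L_1$. View $D=f_1\partial_1+f_2\partial_2$ as
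the self-map $(f_1,f_2)$ of $\FF_2^2$, and put
$\ell(D)=\sum_{x\in\FF_2^2}\det(x,D(x))$. This is invariant because all
elements of $GL_2(\FF_2)$ have determinant $1$, and
$\ell(X_1X_2\partial_1)=1$.
\end{proof}

\section{Proof of Theorem \ref{higher}}\label{homology}

Identify the completion of the group algebra $R[\ZZ^n]$ at its augmentation
ideal with $R[[\X]]$, by sending the $i$th basis vector to $1+X_i$. This gives
homomorphisms
$$
\mu_R:GL_n(\ZZ)\to\gac_n(R),\qquad
\mu_R(a)(X_j)=\prod_i(1+X_i)^{a_{ij}}-1,
$$
compatible with stabilization and with change of rings. The class we are
looking for will lie in the image of $(\mu_R)_*$.

Put $k=\FF_p$. Let $\cP$ be the category of the abelian groups $\ZZ^n$,
$n\ge0$. Let $\cA$ be the category of the algebras $k[[X_1,\ldots,X_n]]$,
$n\ge0$, and their augmented continuous homomorphisms. Both categories have a
zero object and finite coproducts. The completed group algebra is a functor
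$\mu:\cP\to\cA$ extending $\mu_k$. We write $V$ both for the functor
$\m/\m^2$ on $\cA$ and for its restriction along $\mu$, which is
$M\mapsto M/pM$. For $\cC=\cP$ or $\cA$, the groups $\Ext_\cC$ are taken in
the category of all functors from $\cC$ to $k$-vector spaces. Such a functor
is \emph{reduced} if it vanishes on the zero object.

We first recall Pirashvili's vanishing lemma (see \cite{FLS}). Its usual proof
also works for the nonadditive category $\cA$.

\begin{lemma}\label{vanish}
Let $\cC=\cP$ or $\cA$. If $F$ and $F'$ are reduced functors, then
$\Ext^*_\cC(F\otimes F',V)=0$.
\end{lemma}

\begin{proof}
The zero morphisms split the projective functor $P_a=k[\Hom_\cC(a,-)]$ as
$k\oplus\bar P_a$, with $\bar P_a$ reduced. By the Yoneda lemma
$\Hom(\bar P_a,F)=F(a)$ for reduced $F$. So $F$ and $F'$ have resolutions by
direct sums of functors $\bar P_a$. We have
$$
P_{a\sqcup b}=P_a\otimes P_b=
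k\oplus\bar P_a\oplus\bar P_b\oplus(\bar P_a\otimes\bar P_b).
$$
Hence $\bar P_a\otimes\bar P_b$ is projective. Moreover
$\Hom(\bar P_a\otimes\bar P_b,V)=0$, because
$\dim V(a\sqcup b)=\dim V(a)+\dim V(b)$. Thus the tensor product of the two
resolutions is a projective resolution of $F\otimes F'$ on which $\Hom(-,V)$
vanishes.
\end{proof}

The groups $\Ext^*_\cP(V,V)$ are known \cite{FP}. What we need is that the
classes of degree $2p-1$ extend to the larger category.

\begin{lemma}\label{extend}
The restriction $\mu^*:\Ext^{2p-1}_\cA(V,V)\to\Ext^{2p-1}_\cP(V,V)$ is
surjective.
\end{lemma}

\begin{proof}
\emph{Step 1.} For $A\in\cA$ let $B(A)$ be the normalized bar complex
$$
\cdots\to\m^{\otimes3}\to\m^{\otimes2}\to\m,
$$
with $\m^{\otimes(s+1)}$ in degree $s$. The tensor products are over $k$ and
are not completed. Its homology in degree $s$ is $\Tor^A_{s+1}(k,k)$. As $\m$
is generated by a regular sequence, the algebra $\Tor^A_*(k,k)$ is the
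exterior algebra on $\Tor_1^A(k,k)=V(A)$, naturally in $A$. So $B$ is a
complex of functors on $\cA$ with $H_s(B)=\Lambda^{s+1}V$. Restricting along
$\mu$, we also regard $B$ as a complex on $\cP$. For $\cC=\cA,\cP$ there is a
first quadrant hyper-Ext spectral sequence
$$
E_2^{a,s}(\cC)=\Ext^a_\cC(\Lambda^{s+1}V,V)\ \Longrightarrow\
\Ext^{a+s}_\cC(B,V),
$$
with $d_r:E_r^{a,s}\to E_r^{a+r,s-r+1}$. The exact functor $\mu^*$ induces a
morphism $E(\cA)\to E(\cP)$ of spectral sequences.

\medskip

\noindent\emph{Step 2.} Over $\cP$ the abutment vanishes in positive degrees.
Indeed, let $J(M)$ be the augmentation ideal of $k[M]$. The completion map of
$k[M]$ induces an isomorphism on $\Tor_*(k,k)$. So over $\cP$ the complex $B$
is quasi-isomorphic to the bar complex $\cdots\to J^{\otimes2}\to J$. Lemma
\ref{vanish} then gives $\Ext^*_\cP(B,V)=\Ext^*_\cP(J,V)$, and $J\cong\bar
P_\ZZ$ is projective.

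\medskip

\noindent\emph{Step 3.} Let $\cC$ be either category. For $0<s<p-1$ the
functor $\Lambda^{s+1}V$ is a direct summand of $V^{\otimes(s+1)}$. By Lemma
\ref{vanish},
\begin{equation}\label{rows}
E_2^{a,s}(\cC)=0\quad\text{for }0<s<p-1.
\end{equation}
Write $\Gamma^j$ for the $j$th divided power. The dual Koszul complex
$$
0\to\Gamma^{s+1}V\to\Gamma^sV\otimes\Lambda^1V\to\cdots\to
\Gamma^1V\otimes\Lambda^sV\to\Lambda^{s+1}V\to0
$$
is exact, and Lemma \ref{vanish} applies to its $s$ inner terms. Therefore
\begin{equation}\label{diag}
E_2^{a,s}(\cC)=0\quad\text{for }a<s,\qquad
E_2^{s,s}(\cC)\cong\Hom_\cC(\Gamma^{s+1}V,V),
\end{equation}
compatibly with $\mu^*$. For both categories the objects correspond under $V$
to the spaces $k^n$, and every linear map is induced by a morphism. So in both
cases the last group consists of the natural transformations from
$\Gamma^{s+1}$ to the identity functor of these vector spaces. Hence $\mu^*$
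is bijective on $E_2^{p-1,p-1}$.

\medskip

\noindent\emph{Step 4.} A differential into position $(2p-1,0)$ starts at a
position $(a,s)$ with $a+s=2p-2$ and $s\ge1$. By (\ref{rows}) and
(\ref{diag}), only $(p-1,p-1)$ can contribute. That term receives no
differential, by (\ref{diag}), and supports none before $d_p$, by
(\ref{rows}). So for both categories we have a map
$$
d_p:E_2^{p-1,p-1}(\cC)\to E_2^{2p-1,0}(\cC)=\Ext_\cC^{2p-1}(V,V)
$$
with cokernel $E_\infty^{2p-1,0}(\cC)$. For $\cC=\cP$ it is surjective by Step
2. Since $\mu^*d_p=d_p\mu^*$, the lemma follows from Step 3.
\end{proof}

Next we pass from functor cohomology to group homology. Let $F$ be a functor
from a small category $\cC$ to finitely generated free modules over $\ZZ$ or
over $k$. Its Hochschild--Mitchell homology $HH_*(\cC,F)$ is the homology of
the complex whose $i$th term is
\begin{equation}\label{hm}
\bigoplus_{c_0\leftarrow c_1\leftarrow\cdots\leftarrow c_i}\Hom(Fc_0,Fc_i),
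\end{equation}
with the usual Hochschild differential. For every object $c$, the assignment
\begin{equation}\label{dennis}
[g_1|\cdots|g_i]\mapsto\big(F(g_1\cdots g_i)^{-1};g_1,\ldots,g_i\big)
\end{equation}
is a chain map. It defines $\tr:H_i(\Aut(c),\ZZ)\to HH_i(\cC,F)$, which is
natural in $\cC$.

For $F=V$, the trace pairing identifies the $k$-dual of (\ref{hm}) with
$\prod\Hom(Vc_i,Vc_0)$. This is the standard complex computing
$\Ext^*_\cC(V,V)$. So Lemma \ref{extend} can be restated as follows.

\begin{corollary}\label{inject}
The map $\mu_*:HH_{2p-1}(\cP,V)\to HH_{2p-1}(\cA,V)$ is injective.
\end{corollary}

We use three published results.

\begin{itemize}
\item[(A)] (Pirashvili--Waldhausen \cite{PW}; see also \cite{DM}.) The Mac
Lane homology $HH_i(\cP,\mathrm{Id})$ is isomorphic to $\pi_iTHH(\ZZ)$.
B\"okstedt's trace map is defined by mapping the nerve of $GL_n(\ZZ)$ to its
cyclic nerve by the formula (\ref{dennis}). In this model of $THH(\ZZ)$, and
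for $i>0$, it is the composite
$$
K_i(\ZZ)\to H_i(GL(\ZZ),\ZZ)\to HH_i(\cP,\mathrm{Id})
$$
of the Hurewicz map and of the map that restricts to $\tr$ on each
$H_i(GL_n(\ZZ),\ZZ)$.
\item[(B)] (B\"okstedt \cite{Bo}, Rognes \cite[Theorem 1.1]{R}.) For every
prime $p$ the trace map $K_{2p-1}(\ZZ)\to\pi_{2p-1}THH(\ZZ)\cong\ZZ/p$ is
surjective.
\item[(C)] (Quillen \cite{Q1}.) $H_i(GL(\FF_p),\FF_p)=0$ for $i>0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{higher}]
Put $i=2p-1$. Since $i\ge2$, we have $K_i(\ZZ)=\pi_iBE(\ZZ)^+$, so the
Hurewicz map factors through $H_i(E(\ZZ),\ZZ)$. By (A) and (B) there is a
class $z\in H_i(E(\ZZ),\ZZ)$ with the following property: for all large $n$
it is represented by compatible classes $z_n\in H_i(E_n(\ZZ),\ZZ)$ such that
$\tr(z_n)$ generates $HH_i(\cP,\mathrm{Id})\cong\ZZ/p$.

The complex (\ref{hm}) for $(\cP,\mathrm{Id})$ consists of free abelian
groups, and its reduction modulo $p$ is the complex for $(\cP,V)$. By the
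universal coefficient theorem, $\tr(z_n)$ has nonzero image in $HH_i(\cP,V)$.
By naturality and Corollary \ref{inject},
$$
\tr\big((\mu_k)_*z_n\big)\ne0\quad\text{in }HH_i(\cA,V).
$$
The last group is annihilated by $p$. So for all large $n$ the class
$(\mu_k)_*z_n$ is not divisible by $p$ in $H_i(\gac_n(k),\ZZ)$. As homology
commutes with direct limits,
\begin{equation}\label{nondiv}
(\mu_k)_*z\notin pH_i(\gac(k),\ZZ).
\end{equation}

The group $E(\ZZ)$ is perfect, so $\mu_R$ maps it into $[\gac(R),\gac(R)]$.
Assume that the class $(\mu_R)_*z\in H_i([\gac(R),\gac(R)],\ZZ)$ comes from
$H_i(E(R),\ZZ)$. Applying the homomorphism $R\to k$, we find that
$(\mu_k)_*z$ comes from $H_i(GL(k),\ZZ)$. By (C), every element of this group
is divisible by $p$. This contradicts (\ref{nondiv}) and proves the first
assertion.

Taking linear parts retracts $[\gac(R),\gac(R)]$ onto $[GL(R),GL(R)]=E(R)$.
Hence
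$$
H_i([\gac(R),\gac(R)],\ZZ)\cong H_i(E(R),\ZZ)\oplus T
$$
with $T\ne0$. For $R=\FF_p$ and $R=\ZZ$ the $K$-groups of $R$ are finitely
generated \cite{Q1,Q2}, and so are the homology groups of the simply connected
space $BE(R)^+$. A finitely generated abelian group is not isomorphic to its
direct sum with a nonzero group. This proves the second assertion.
\end{proof}

\end{document}
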